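\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ts}{\theta^{\ast}}
\newcommand{\Is}{I_{\ast}}
\newcommand{\bx}{\breve{x}}

\title{A Short Proof of Asymptotic Efficiency for Distributed Estimation With Exponential Family Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper gives a short, self-contained proof of the theorem of Kar and Moura that their adaptive \emph{consensus} + \emph{innovations} estimator is strongly consistent, with error $o(t^{-\tau})$ for every $\tau<1/2$, and asymptotically efficient at every agent. The algorithm and the hypotheses are unchanged. All pathwise rates come from one supermartingale lemma, and efficiency comes from a telescoping sum and the central limit theorem for i.i.d.\ vectors. The argument needs no stopping times, no truncated or linearized companion processes, and no limit theorem for linear distributed recursions. It also gives a stronger conclusion: almost surely, each local estimate lies within $O(t^{-1/2-\delta})$ of the centralized maximum likelihood estimate, for an explicit $\delta>0$.
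\end{abstract}

\begin{IEEEkeywords}
Distributed estimation, exponential family, asymptotic efficiency, almost supermartingales, strong approximation.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Motivation}
Consider $N$ agents, each observing an i.i.d.\ stream from its own exponential family. The families share an unknown vector parameter, which no single agent need be able to identify. After each sample, the agents exchange one round of messages over a random graph. Kar and Moura~\cite{KM} designed a recursive estimator for this setting, whose matrix gains are learned online from an auxiliary estimator. Assuming global observability, mean connectivity and a linear growth condition, they established two properties.

\noindent{\bf Consistency at a near-optimal rate}: The error of every agent is almost surely $o(t^{-\tau})$ for all $\tau<1/2$.

\noindent{\bf Asymptotic efficiency}: The error of every agent, scaled by $\sqrt{t}$, is asymptotically normal, and its limiting covariance is the inverse Fisher information of the whole network.

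The proof in~\cite{KM} is long. It obtains consistency and a small convergence rate by stopping time arguments, couples the estimator to a linear distributed recursion, and then invokes the main theorems of~\cite{KMP} for that recursion. We prove both properties directly, in three steps. First, a moment inequality shows that the agents disagree by $o(t^{-1/2})$. Second, a single Lyapunov inequality, in which the graph does not appear, gives boundedness, consistency and the full rate. Third, $t$ times the network-averaged error telescopes into a sum of i.i.d.\ score vectors and a negligible remainder. The constants in all our inequalities may depend on the sample path, so the random gains need no separate treatment.

\noindent{\bf A look at earlier work}: Consensus + innovations estimators were developed in~\cite{KMR}, and efficient versions for linear models in~\cite{KM11,KMP}. Bianchi, Fort and Hachem~\cite{BFH} proved a central limit theorem for gossip-based stochastic approximation by separating the network average from the disagreement. Their algorithm has no learned matrix gain. The later nonlinear least squares scheme of~\cite{SKMP} is asymptotically normal but in general not efficient, and~\cite{SX} obtains efficiency for a different algorithm in linear Gaussian models. None of these results contains the theorem of~\cite{KM}, and we know of no proof of it other than the original.

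Our ingredients have well-known sources. From~\cite{KM} we keep the order of the analysis (auxiliary estimates, gains, final estimates), the use of a generic estimator, and the quadratic Lyapunov function. The rate of agreement also appears in~\cite{KM,KMP}, with a different proof. The supermartingale lemma is that of Robbins and Siegmund~\cite{RS}. Multiplying by a power of time to extract a rate from it is a standard almost sure counterpart of Chung's lemma~\cite{Chung}; see~\cite{SGD,LY}. Almost sure representations of centralized stochastic approximation by sums of the noise go back to Kersting~\cite{Kersting} and Ruppert~\cite{Ruppert}, and linearization with step $1/t$ and an estimated inverse Hessian is familiar from stochastic Newton methods~\cite{BGP}. The contribution here is the reduction of the distributed adaptive theorem to these elementary devices.

Section~\ref{sec:model} describes the sensing model, and Section~\ref{sec:alg} states the algorithm and the results. Section~\ref{sec:generic} analyzes a generic estimator, and Section~\ref{sec:proofs} deduces the main theorems. Section~\ref{sec:disc} compares the two proofs, and Section~\ref{sec:concl} concludes.

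\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, and $\Id$ for an identity matrix. The symbols $\preceq$ and $\prec$ denote the semidefinite and definite orders, and $\lambda_1(A)\le\lambda_2(A)\le\cdots$ are the eigenvalues of a symmetric matrix $A$. Vectors $z_1(t),\dots,z_N(t)\in\R^k$ held by the agents are stacked into $z_t\in\R^{Nk}$. The \emph{average} and the \emph{disagreement} of a stacked vector $z$ are
\[
z^a=\frac1N\sum_{n=1}^N z_n,\qquad z^\perp=z-\one_N\otimes z^a .
\]

Random objects live on a probability space with a filtration $\{\F_t\}_{t\ge0}$, and $\E_t=\E[\,\cdot\mid\F_t]$. Conditional expectations of nonnegative variables are defined without assuming integrability. The signed terms that we condition are products of an $\F_t$-measurable factor and an integrable variable independent of $\F_t$, and the former is pulled out as usual.

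\emph{Order notation is pathwise.} A relation containing $O(\cdot)$ or $o(\cdot)$ holds on almost every sample path for all sufficiently large $t$. The implied constant and the starting time may depend on the path, but exponents are deterministic. We never integrate such a relation: conditional expectations are computed first and bounded afterwards.

\textbf{Graphs}: At time $t$ the agents communicate over a simple undirected graph on $\{1,\dots,N\}$, $N\ge2$, with neighborhoods $\Omega_n(t)$ and Laplacian $L_t$. Thus $L_t\one_N=0$ and $0\preceq L_t\preceq N\,\Id$. The matrix $\LL_t=L_t\otimes\Id$ acts on stacked vectors by $(\LL_tz)_n=\sum_{l\in\Omega_n(t)}(z_n-z_l)$. It satisfies $(\LL_tz)^a=0$ and $\LL_tz=\LL_tz^\perp$.

\section{Multi-Agent Sensing Model}
\label{sec:model}

\subsection{Sensing Model}
The unknown parameter is $\ts\in\R^M$. All assumptions in this section and the next are those of~\cite{KM}.

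\begin{assumption}\label{as:model}
For each $n$, a $\sigma$-finite measure $\nu_n$ on $\R^{M_n}$ and a Borel map $g_n:\R^{M_n}\to\R^M$ are given, such that $\psi_n(\theta)=\log\int e^{\theta^\top g_n}d\nu_n$ is finite for all $\theta\in\R^M$. Let $dP_n^\theta=e^{\theta^\top g_n-\psi_n(\theta)}d\nu_n$. The observations $\{y_n(t)\}_{t\ge0}$ of agent $n$ are i.i.d.\ with law $P_n^{\ts}$, and the sequences of different agents are mutually independent. Each $y_n(t)$ is $\F_{t+1}$-measurable and independent of $\F_t$.
\end{assumption}

\begin{assumption}[Global observability]\label{as:obs}
Let $P^\theta=P_1^\theta\otimes\cdots\otimes P_N^\theta$. For $\theta\ne\theta'$, the Kullback--Leibler divergence between $P^\theta$ and $P^{\theta'}$ is positive; equivalently, $P^\theta\neq P^{\theta'}$.
\end{assumption}

\subsection{Preliminaries}
We use the following textbook facts~\cite[Ch.~2]{Brown}. The function $\psi_n$ is infinitely differentiable. Under $P_n^\theta$, the statistic $g_n$ has moments of all orders, mean $h_n(\theta)=\nabla\psi_n(\theta)$ and covariance $I_n(\theta)=\nabla^2\psi_n(\theta)$, which is the local Fisher information. Put $I(\theta)=\sum_nI_n(\theta)$ and $\Is=I(\ts)$, and define the scores
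\[
w_n(t)=g_n(y_n(t))-h_n(\ts),\qquad w(t)=\sum_{n=1}^Nw_n(t).
\]
Then $\E_tw_n(t)=0$, and the $w(t)$ are i.i.d.\ with mean zero and covariance $\Is$. For $v\in\R^M$ and $e\in\R^{NM}$, set
\[
H_n(v)=h_n(\ts+v)-h_n(\ts),\qquad \Phi(e)=\sum_{n=1}^Ne_n^\top H_n(e_n).
\]
By Taylor's theorem,
\begin{equation}\label{eq:taylor}
H_n(v)=I_n(\ts)v+O(\|v\|^2)\qquad\text{as }v\to0 .
\end{equation}

\begin{proposition}\label{pr:pos}
Let Assumptions~\ref{as:model} and~\ref{as:obs} hold. Then $I(\theta)\succ0$ for all $\theta$. Moreover, $\Phi\ge0$, and $\Phi(\one_N\otimes v)>0$ for $v\neq0$.
\end{proposition}

\begin{proof}
The matrix $I(\theta)$ is the covariance of $g=\sum_ng_n(y_n)$ under $P^\theta$. If $v^\top I(\theta)v=0$, then $v^\top g$ is a.s.\ constant. Hence $P^{\theta+v}=P^\theta$, and so $v=0$. The other claims follow from $v^\top H_n(v)=\int_0^1v^\top I_n(\ts+sv)v\,ds$.
\end{proof}

\section{The Asymptotically Efficient Distributed Estimator}
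\label{sec:alg}

\subsection{Algorithm and Assumptions}
Each agent runs three recursions, starting from deterministic vectors $\bx_n(0),x_n(0)\in\R^M$ and a positive semidefinite $M\times M$ matrix $G_n(0)$.

\noindent\textbf{Auxiliary estimate}:
\begin{equation}\label{eq:aux}
\bx_n(t+1)=\bx_n(t)-\beta_t\sum_{l\in\Omega_n(t)}\big(\bx_n(t)-\bx_l(t)\big)+\alpha_t\big(g_n(y_n(t))-h_n(\bx_n(t))\big).
\end{equation}
\noindent\textbf{Final estimate}:
\begin{equation}\label{eq:opt}
x_n(t+1)=x_n(t)-\beta_t\sum_{l\in\Omega_n(t)}\big(x_n(t)-x_l(t)\big)+\alpha_tK_n(t)\big(g_n(y_n(t))-h_n(x_n(t))\big).
\end{equation}
\noindent\textbf{Adaptive gain}: $K_n(t)=(G_n(t)+\varphi_t\Id)^{-1}$, where
\begin{equation}\label{eq:gain}
G_n(t+1)=G_n(t)-\beta_t\sum_{l\in\Omega_n(t)}\big(G_n(t)-G_l(t)\big)+\alpha_t\big(I_n(\bx_n(t))-G_n(t)\big).
\end{equation}

\begin{remark}
The sum over neighbors in~\eqref{eq:gain} is missing from the corresponding display in the arXiv version of~\cite{KM}, but is used in the proofs there. Also, \eqref{eq:gain} need not preserve positive semidefiniteness while the weights are large. If $G_n(t)+\varphi_t\Id$ is singular, we let $K_n(t)$ be any $\F_t$-measurable matrix. The proof of Lemma~\ref{lm:gain} shows that this happens only finitely often.
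\end{remark}

\begin{assumption}[Mean connectivity]\label{as:conn}
The Laplacians $L_t$ are i.i.d., each $L_t$ is $\F_{t+1}$-measurable and independent of $\F_t$, and $\lambda:=\lambda_2(\E L_t)>0$.
\end{assumption}

\begin{assumption}[Weights]\label{as:weights}
$\alpha_t=(t+1)^{-1}$ and $\beta_t=b(t+1)^{-\tau_2}$, with $b>0$ and $0<\tau_2<1/2$. The numbers $\varphi_t>0$ are deterministic, and $\varphi_t=o(t^{-\mu_2})$ for some $\mu_2>0$.
\end{assumption}

\begin{assumption}[Linear growth]\label{as:growth}
For each $\theta$ there are constants $c_1^\theta,c_2^\theta$ such that $\|h_n(\theta')-h_n(\theta)\|\le c_1^\theta\|\theta'-\theta\|+c_2^\theta$ for all $\theta'$ and $n$.
\end{assumption}

Using~\eqref{eq:taylor} near $v=0$ and Assumption~\ref{as:growth} elsewhere, we obtain a constant $C$ with
\begin{equation}\label{eq:growth}
\|H_n(v)\|\le C\|v\|\qquad\text{for all }v\in\R^M\text{ and all }n.
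\end{equation}
We also fix a deterministic time $t_0$ such that $\alpha_t+N\beta_t\le1$ for $t\ge t_0$. Then
\begin{equation}\label{eq:L}
\beta_t^2L_t^2\preceq\beta_tL_t\qquad\text{for }t\ge t_0 .
\end{equation}

\subsection{Main Results}
Assumptions~\ref{as:model}--\ref{as:obs} and~\ref{as:conn}--\ref{as:growth} are in force from now on. The first two statements are the main results of~\cite{KM}.

\begin{theorem}\label{th:cons}
For every $n$ and every $\tau\in[0,1/2)$, we have $(t+1)^\tau\|x_n(t)-\ts\|\to0$ almost surely.
\end{theorem}

\begin{theorem}\label{th:eff}
For every $n$, the sequence $\sqrt{t+1}\,(x_n(t)-\ts)$ converges in distribution to $\mathcal N(0,\Is^{-1})$.
\end{theorem}

We obtain Theorem~\ref{th:eff} from a stronger, pathwise statement. Let
\[
\delta_\ast=\min\big\{\tfrac12-\tau_2,\ \mu_2,\ \lambda_1(\Is)/N\big\}\in(0,\tfrac12).
\]

\begin{theorem}\label{th:rep}
For every $n$ and every $\delta\in(0,\delta_\ast)$, almost surely,
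\begin{equation}\label{eq:rep}
x_n(t)-\ts=\Is^{-1}\,\frac1t\sum_{s=0}^{t-1}w(s)+O(t^{-1/2-\delta}).
\end{equation}
\end{theorem}

\section{A Generic Distributed Estimator}
\label{sec:generic}

Recursions~\eqref{eq:aux} and~\eqref{eq:opt} differ only in their gains, and the following theorem covers both.

\begin{theorem}\label{th:gen}
Let $\{z_n(t)\}$ satisfy~\eqref{eq:opt} with arbitrary $\F_t$-measurable $M\times M$ gains $K_n(t)$. Suppose that $K_n(t)=\K+O(t^{-\mu})$ for all $n$, where $\K\succ0$ is deterministic and $0<\mu\le1$. Then:
\begin{itemize}
\item[(1)] $z_t^\perp=O(t^{-\gamma})$ for every $\gamma\in(0,1-\tau_2)$;
\item[(2)] $z_n(t)-\ts=O(t^{-\kappa})$ for every $n$ and every $\kappa\in(0,1/2)$ such that $\kappa N\K^{-1}\prec\Is$.
\end{itemize}
\end{theorem}

The proof uses two lemmas. The first is the Robbins--Siegmund lemma~\cite{RS}, in a form that permits path-dependent constants. Its short proof is given in the Appendix.

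\begin{lemma}\label{lm:rs}
Let $\{U_t\}$ and $\{c_t\}$ be adapted processes with values in $[0,\infty)$, with $\E_tU_{t+1}<\infty$ a.s.\ for each $t$.
\begin{itemize}
\item[(1)] If $\E_tU_{t+1}\le U_t-c_t+O(t^{-1-\varepsilon})(1+U_t)$ for some $\varepsilon>0$, then a.s.\ $U_t$ has a finite limit and $\sum_tc_t<\infty$.
\item[(2)] If $\E_tU_{t+1}\le(1-p\alpha_t)U_t+O(t^{-1-q})$ for real numbers $p<q$, of either sign, then $U_t=O(t^{-p})$.
\end{itemize}
\end{lemma}

The second lemma is the only place where connectivity is used.

\begin{lemma}\label{lm:agree}
Let $\{z_t\}$ be an adapted process in $\R^{Nk}$ with $z_{t+1}=z_t-\beta_t\LL_tz_t+\alpha_tu_t$. Suppose that $\sup_t\E_t\|u_t\|^r<\infty$ a.s.\ for each $r\ge2$. Then $z_t^\perp=O(t^{-\gamma})$ for every $\gamma\in(0,1-\tau_2)$.
\end{lemma}

\begin{proof}
Choose $r\ge2$ so large that $p:=r\gamma<q:=(r-1)(1-\tau_2)$, and put $U_t=\|z_t^\perp\|^r$. For $t\ge t_0$, write $v=z_t^\perp$, $v'=v-\beta_t\LL_tv$ and $\eta=\lambda\beta_t/r\in(0,1)$. By~\eqref{eq:L},
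\[
\|v'\|^2\le\|v\|^2-\beta_tv^\top\LL_tv\le\|v\|^2 .
\]
Since $\E_t[v^\top\LL_tv]\ge\lambda\|v\|^2$, Bernoulli's inequality gives
\[
\E_t\|v'\|^r\le\|v\|^{r-2}\,\E_t\|v'\|^2\le(1-r\eta)U_t\le(1-\eta)^rU_t .
\]
Now $z_{t+1}^\perp=v'+\alpha_tu_t^\perp$, so by convexity of $\|\cdot\|^r$,
\[
U_{t+1}\le(1-\eta)^{1-r}\|v'\|^r+\eta^{1-r}\alpha_t^r\|u_t\|^r .
\]
Therefore $\E_tU_{t+1}\le(1-\lambda\beta_t/r)U_t+O(t^{-1-q})$. As $\lambda\beta_t/r\ge p\alpha_t$ for large $t$, Lemma~\ref{lm:rs}(2) yields $U_t=O(t^{-r\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
The errors $e_n(t)=z_n(t)-\ts$ satisfy $e_t^\perp=z_t^\perp$ and
\begin{equation}\label{eq:err}
e_{t+1}=e_t-\beta_t\LL_te_t+\alpha_tu_t,\qquad u_n(t)=K_n(t)\big(w_n(t)-H_n(e_n(t))\big).
\end{equation}
By~\eqref{eq:growth}, for each $r\ge2$ there is a deterministic $C_r$ with
\begin{equation}\label{eq:mom}
\E_t\|u_t\|^r\le C_r\max_n\|K_n(t)\|^r\,(1+\|e_t\|^r).
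\end{equation}

\emph{Step 1: the Lyapunov inequality.} Equip $\R^{NM}$ with the inner product $\langle e,f\rangle=\sum_ne_n^\top\K^{-1}f_n$ and its norm $|\cdot|$, and put $V_t=|e_t|^2$. Let $t\ge t_0$. Tensoring~\eqref{eq:L} with $\K^{-1}$ gives $|\beta_t\LL_te_t|^2\le\beta_t\langle e_t,\LL_te_t\rangle$. Hence
\begin{align*}
V_{t+1}&=V_t+2\alpha_t\langle e_t,u_t\rangle-2\beta_t\langle e_t,\LL_te_t\rangle+|\alpha_tu_t-\beta_t\LL_te_t|^2\\
&\le V_t+2\alpha_t\langle e_t,u_t\rangle+2\alpha_t^2|u_t|^2 .
\end{align*}
Since $\E_tw_n(t)=0$, the hypothesis on the gains and~\eqref{eq:growth} give
\[
\E_t\langle e_t,u_t\rangle=-\sum_ne_n(t)^\top\K^{-1}K_n(t)H_n(e_n(t))=-\Phi(e_t)+O(t^{-\mu})V_t .
\]
Together with~\eqref{eq:mom} for $r=2$, this yields
\begin{equation}\label{eq:lyap}
\E_tV_{t+1}\le\big(1+O(t^{-1-\mu})\big)V_t-2\alpha_t\Phi(e_t)+O(t^{-2}).
\end{equation}

\emph{Step 2: agreement and consistency.} Since $\Phi\ge0$, Lemma~\ref{lm:rs}(1) shows that $V_t$ converges and that $\sum_t\alpha_t\Phi(e_t)<\infty$. In particular, $e_t$ is bounded. By~\eqref{eq:mom}, Lemma~\ref{lm:agree} applies to~\eqref{eq:err} and proves assertion~(1).

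Because $\sum_t\alpha_t=\infty$, almost every path has a subsequence along which $\Phi(e_t)\to0$ and $e_t$ converges. By assertion~(1), the limit has the form $\one_N\otimes v$. By continuity $\Phi(\one_N\otimes v)=0$, so $v=0$ by Proposition~\ref{pr:pos}. The convergent sequence $V_t$ therefore tends to $0$.

\emph{Step 3: the rate.} Choose $\kappa'>\kappa$ with $\kappa'N\K^{-1}\preceq\Is$. As $\tau_2<1/2$, assertion~(1) gives $e_t^\perp=o(t^{-1/2})$. By~\eqref{eq:taylor},
\[
\Phi(e_t)=(e_t^a)^\top\Is e_t^a+O\big(\|e_t\|\,\|e_t^\perp\|+\|e_t\|^3\big),\qquad
V_t=N(e_t^a)^\top\K^{-1}e_t^a+|e_t^\perp|^2 .
\]
The remainder in the first formula is $o(V_t+t^{-1})$, because $e_t\to0$ and $2t^{-1/2}\|e_t\|\le\|e_t\|^2+t^{-1}$. Thus $\Phi(e_t)\ge(\kappa'-o(1))V_t-O(t^{-1})$, and~\eqref{eq:lyap} becomes
\[
\E_tV_{t+1}\le(1-2\kappa\alpha_t)V_t+O(t^{-2}).
\]
Lemma~\ref{lm:rs}(2), with $p=2\kappa<q=1$, gives $V_t=O(t^{-2\kappa})$.
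\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Auxiliary Estimates and Adaptive Gains}

\begin{lemma}\label{lm:gain}
For every $n$ and every $\mu\in(0,\delta_\ast)$, the adaptive gains satisfy $K_n(t)=N\Is^{-1}+O(t^{-\mu})$.
\end{lemma}

\begin{proof}
Theorem~\ref{th:gen}, with all gains equal to $\Id$ and $\kappa=\mu$, gives $\bx_n(t)=\ts+O(t^{-\mu})$. Since $I_n(\cdot)$ is smooth,
\[
J_n(t):=I_n(\bx_n(t))=I_n(\ts)+O(t^{-\mu}).
\]
Regard matrices as vectors in $\R^{M^2}$ and stack them. Then~\eqref{eq:gain} reads
\[
G_{t+1}=\big((1-\alpha_t)\Id-\beta_t\LL_t\big)G_t+\alpha_tJ_t .
\]
For $t\ge t_0$, the symmetric matrix multiplying $G_t$ has its spectrum in $[0,1-\alpha_t]$. Hence $\|G_{t+1}\|\le\max\{\|G_t\|,\|J_t\|\}$, and $G_t$ is bounded. Lemma~\ref{lm:agree}, applied with the $\F_t$-measurable input $u_t=J_t-G_t$, gives $G_t^\perp=O(t^{-\mu})$.

Averaging over the agents gives $(t+1)G_{t+1}^a=tG_t^a+J_t^a$, and so
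\[
G_t^a=\frac1t\sum_{s<t}J_s^a=\frac{\Is}{N}+O(t^{-\mu}).
\]
Consequently $G_n(t)+\varphi_t\Id=\Is/N+O(t^{-\mu})$. This matrix is eventually invertible, and the claim follows because inversion is Lipschitz near $\Is/N$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:cons}--\ref{th:rep}}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
By Lemma~\ref{lm:gain}, Theorem~\ref{th:gen} applies to $\{x_n(t)\}$ with $\K=N\Is^{-1}$. Its condition on $\kappa$ becomes $\kappa\Is\prec\Is$, which holds for every $\kappa\in(0,1/2)$. Take $\kappa\in(\tau,1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
Fix $\mu\in(\delta,\delta_\ast)$. Then fix $\kappa\in(\mu,1/2)$ with $\kappa+\mu\ge1/2+\delta$, so that also $2\kappa\ge1/2+\delta$. Put $e_n(t)=x_n(t)-\ts$. By Lemma~\ref{lm:gain} and Theorem~\ref{th:gen},
\begin{equation}\label{eq:rates}
\tfrac1NK_n(t)=\Is^{-1}+O(t^{-\mu}),\qquad e_t=O(t^{-\kappa}),\qquad e_t^\perp=O(t^{-1/2-\delta}).
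\end{equation}
Average~\eqref{eq:err} over the agents and multiply by $t+1$. The Laplacian term vanishes, leaving the identity
\begin{equation}\label{eq:tel}
(t+1)e_{t+1}^a-te_t^a=\Is^{-1}w(t)+m_t+\rho_t,
\end{equation}
where
\[
m_t=\sum_n\big(\tfrac1NK_n(t)-\Is^{-1}\big)w_n(t),\qquad
\rho_t=e_t^a-\sum_n\tfrac1NK_n(t)H_n(e_n(t)).
\]

By~\eqref{eq:taylor} and~\eqref{eq:rates}, we have $H_n(e_n(t))=I_n(\ts)e_t^a+O(t^{-1/2-\delta})$. Since $\Is^{-1}\sum_nI_n(\ts)=\Id$, the leading terms of $\rho_t$ cancel:
\[
\rho_t=O(t^{-\mu-\kappa})+O(t^{-1/2-\delta})=O(t^{-1/2-\delta}).
\]
Hence $\sum_{s<t}\rho_s=O(t^{1/2-\delta})$.

Next, $\E_tm_t=0$, so the process $U_t=\|\sum_{s<t}m_s\|^2$ satisfies
\[
\E_tU_{t+1}=U_t+\E_t\|m_t\|^2=U_t+O(t^{-2\mu}).
\]
Lemma~\ref{lm:rs}(2) applies with $p=2\delta-1<0$ and $q=2\mu-1>p$. It gives $\sum_{s<t}m_s=O(t^{1/2-\delta})$.

Summing~\eqref{eq:tel} over $0,\dots,t-1$, we obtain
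\[
te_t^a=\Is^{-1}\sum_{s<t}w(s)+O(t^{1/2-\delta}).
\]
Divide by $t$ and use the bound on $e_t^\perp$ in~\eqref{eq:rates} to get~\eqref{eq:rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eff}]
The vectors $\Is^{-1}w(s)$ are i.i.d.\ with mean zero and covariance $\Is^{-1}$. Multiply~\eqref{eq:rep} by $\sqrt{t+1}$. The remainder tends to zero almost surely, and the classical central limit theorem applies to the main term.
\end{proof}

\section{Comparisons and Consequences}
\label{sec:disc}

Beyond the basic facts on exponential families, the proof in~\cite{KM} passes through eighteen intermediate statements. Four of them are quoted from other papers, including the consistency and efficiency theorem of~\cite{KMP}. The present proof has four intermediate statements, all proved here. Its only probabilistic inputs are the convergence theorem for nonnegative supermartingales and the i.i.d.\ central limit theorem. The savings arise in four places.

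\begin{itemize}
\item \emph{Random gains.} In~\cite{KM}, the generic estimator is first analyzed for gains that converge uniformly over sample paths. That restriction is then removed using Egorov's theorem and modified processes. Lemma~\ref{lm:rs} accepts path-dependent constants from the outset.
\item \emph{Consistency.} We discard the consensus term in the Lyapunov inequality and keep the summability of $\alpha_t\Phi(e_t)$. One convergent subsequence then replaces the uniform drift bound on annuli and the exit time argument of~\cite{KM}.
\item \emph{Agreement.} Lemma~\ref{lm:agree} treats all three recursions with one moment inequality. It replaces the lemmas of~\cite{KMP} on random contraction coefficients.
\item \emph{Efficiency.} Theorem~\ref{th:gen} gives every exponent below $1/2$ for the nonlinear recursion itself, whereas the generic estimate in~\cite{KM} gives an unspecified positive exponent. With the full rate available, the remainder in~\eqref{eq:tel} can simply be summed, and no linear distributed recursion has to be studied.
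\end{itemize}

Theorem~\ref{th:rep} also compares the agents with a fusion center on each sample path. Let $h=\sum_nh_n$ and $\bar w_t=t^{-1}\sum_{s<t}w(s)$. The centralized log-likelihood is strictly concave, and its stationarity equation is $h(\theta)=h(\ts)+\bar w_t$. By the law of the iterated logarithm, $\|\bar w_t\|^2=O(t^{-1}\log\log t)$. The inverse function theorem then shows that, for large $t$, the maximum likelihood estimate $\widehat\theta_t$ exists and equals $\ts+\Is^{-1}\bar w_t+O(\|\bar w_t\|^2)$. Hence, for every $n$ and every $\delta\in(0,\delta_\ast)$,
\[
x_n(t)-\widehat\theta_t=O(t^{-1/2-\delta})\qquad\text{almost surely}.
\]

\section{Conclusions}
\label{sec:concl}
We have proved the consistency and efficiency theorems of Kar and Moura under their original hypotheses, together with an almost sure expansion of each agent's estimate. The argument separates the roles of the hypotheses. Mean connectivity enters only through Lemma~\ref{lm:agree}, and observability only through Proposition~\ref{pr:pos}. The restriction $\tau_2<1/2$ serves to make the disagreement $o(t^{-1/2})$. We have not addressed constrained parameter sets, an extension raised in~\cite{KM}.

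\appendices
\section{Proof of Lemma~\ref{lm:rs}}

\begin{proof}[Proof of (1)]
Define
\[
a_t=\frac{(\E_tU_{t+1}-U_t+c_t)^+}{1+U_t},\qquad
\Pi_t=(1+U_0)\prod_{s<t}(1+a_s),\qquad
Y_t=\frac{1+U_t}{\Pi_t}+\sum_{s<t}\frac{c_s}{\Pi_{s+1}} .
\]
The variables $a_t$ and $\Pi_{t+1}$ are finite and $\F_t$-measurable. For every $t$, the definition of $a_t$ gives
\[
1+\E_tU_{t+1}+c_t\le(1+a_t)(1+U_t),
\]
and hence $\E_tY_{t+1}\le Y_t$. Since $Y_0=1$, the process $\{Y_t\}$ is a nonnegative supermartingale and converges a.s.\ to a finite limit. By hypothesis $a_t=O(t^{-1-\varepsilon})$, so $\Pi_t$ increases to a finite limit. The sum in $Y_t$ is nondecreasing and bounded, which gives $\sum_tc_t<\infty$. The other term of $Y_t$ then converges, and so does $U_t$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $U_t'=(t+1)^pU_t$. Since $t+2=(t+1)(1+\alpha_t)$,
\[
\E_tU_{t+1}'\le(1+\alpha_t)^p(1-p\alpha_t)U_t'+O(t^{-1-(q-p)}).
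\]
Here $(1+\alpha_t)^p(1-p\alpha_t)=1+O(t^{-2})$. Part~(1), with $c_t=0$ and $\varepsilon=\min\{1,q-p\}$, shows that $U_t'$ is bounded almost surely.
\end{proof}

\end{document}
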